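# A pathwise proof of the rough path lift of analytic fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tindel and Unterberger proved that the regularized iterated integrals of analytic fractional Brownian motion converge to a geometric rough path for every Hurst index. We derive their theorem from two short lemmas. The first is deterministic: by Cauchy's theorem, iterated integrals of a holomorphic function can be computed along a detour on which the function has small total variation. The second bounds one random constant by the mean value property. The proof treats all levels at once, gives almost sure convergence with a rate, and uses neither Gaussianity nor independence.

## 1. The theorem

### Setting

Let $H=\{z\in\mathbb C:\operatorname{Im}z>0\}$ and $D_R=\{z\in H:|z|<R\}$. A bar over a set denotes its closure. Tensor powers of $\mathbb C^d$ carry the Euclidean norm, so $|a\otimes b|=|a|\,|b|$.

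The $d$-dimensional *analytic fractional Brownian motion* (afBm) $\Gamma$ of index $\alpha\in(0,\frac12)$ is defined through its derivative $f=\Gamma'$. This is a random holomorphic map $H\to\mathbb C^d$ with independent centred Gaussian coordinates satisfying
$$
\mathbf E\,f_j(z)f_j(w)=0,\qquad \mathbf E\,f_j(z)\overline{f_j(w)}=c_\alpha\big(-i(z-\bar w)\big)^{2\alpha-2},
$$
where $c_\alpha>0$. The defining series is recalled in the Appendix. In particular $f_j(z)$ is Gaussian with variance $c_\alpha(2\operatorname{Im}z)^{2\alpha-2}$, so there are finite constants $A_p$ such that
$$
\|f(z)\|_{L^p}\le A_p\,(\operatorname{Im}z)^{\alpha-1}\qquad(z\in H,\ 1\le p<\infty).\tag{1}
$$
Holomorphy and (1) are all that the proof uses.

The process $\Gamma$ is the primitive of $f$, extended continuously to $\bar H$, with $\Gamma_0=0$. The existence of this extension will be reproved below. For $\varepsilon>0$ and $s,t\in\bar H$, put $\Gamma^\varepsilon_t=\Gamma_{t+i\varepsilon}$ and
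$$
\mathbf\Gamma^{k,\varepsilon}_{ts}=\int_{[s,t]}d\Gamma^\varepsilon_{u_1}\otimes\int_{[s,u_1]}d\Gamma^\varepsilon_{u_2}\otimes\cdots\otimes\int_{[s,u_{k-1}]}d\Gamma^\varepsilon_{u_k}.
$$

For a bounded set $\Omega\subset\bar H$, the spaces $\mathcal C_2^\mu(\Omega)$ and $\mathcal C_2^{\mathrm m,\gamma}(\Omega)$ of [TU] are defined by the finiteness of
$$
\|X\|_\mu=\sup_{s\ne t\in\Omega}\frac{|X_{ts}|}{|t-s|^\mu},
\qquad
\|X\|_{\mathrm m,\gamma}=\sup_{s,t\in\Omega,\ 0<\varepsilon\le1}\frac{|X_{t+i\varepsilon,s+i\varepsilon}-X_{ts}|}{\varepsilon^\gamma}.
$$
A family $(X^k)$ with $X^0=1$ is *multiplicative* and *geometric* if it satisfies, respectively, the Chen and shuffle relations
$$
X^k_{ts}=\sum_{a+b=k}X^a_{tu}\otimes X^b_{us},
\qquad
X^k_{ts}(I)\,X^l_{ts}(J)=\sum_{W\in\mathrm{Sh}(I,J)}X^{k+l}_{ts}(W).\tag{2}
$$
Here $I$ and $J$ are words of lengths $k$ and $l$, and shuffles are counted with multiplicity.

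**Theorem.** *Let $0<\alpha<1$, and let $f:H\to\mathbb C^d$ be any random holomorphic map satisfying (1). Almost surely, the continuous primitive $\Gamma$ exists on $\bar H$, and there are continuous maps $\mathbf\Gamma^k:\bar H^2\to(\mathbb C^d)^{\otimes k}$ with $\mathbf\Gamma^1_{ts}=\Gamma_t-\Gamma_s$ and the following properties.*

*For every bounded $\Omega\subset\bar H$ and all $0<\gamma<\beta<\alpha$, there is a random variable $L$ with finite moments of all orders such that, almost surely, for all $k\ge1$ and $0<\varepsilon\le1$:*

**(i)** $\displaystyle\|\mathbf\Gamma^{k,\varepsilon}-\mathbf\Gamma^k\|_{k\gamma}\le\frac{L^k}{k!}\,\varepsilon^{\beta-\gamma}$ *and* $\displaystyle\sup_\Omega|\Gamma^\varepsilon-\Gamma|\le L\varepsilon^\beta$;

**(ii)** $\displaystyle\|\mathbf\Gamma^k\|_{k\gamma}\le\frac{L^k}{k!}$ *and* $\displaystyle\|\mathbf\Gamma^k\|_{\mathrm m,\gamma}\le\frac{L^k}{k!}$;

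**(iii)** *the families $(\mathbf\Gamma^{k,\varepsilon})_k$ and $(\mathbf\Gamma^k)_k$ satisfy (2).*

*In particular, $\Gamma^\varepsilon\to\Gamma$ in $\gamma$-Hölder norm on $\Omega$ and $\mathbf\Gamma^{k,\varepsilon}\to\mathbf\Gamma^k$ in $\mathcal C_2^{k\gamma}(\Omega)$, almost surely and in $L^p$ for every $1\le p<\infty$.*

The main theorem of Tindel and Unterberger [TU, §6.3] concerns afBm and $k\le\lfloor1/\alpha\rfloor$. It asserts the $L^p$ convergence, the finiteness of the two norms in (ii), and (iii). It is therefore contained in the statement above.

### Previous proofs

Unterberger [U1] introduced afBm and bounded the second moments of its iterated integrals by deforming contours in covariance integrals. The proof in [TU] builds on this in four steps:

1. Wick's formula expresses the variance of $\mathbf\Gamma^{k,\varepsilon}_{ts}-\mathbf\Gamma^{k,\eta}_{ts}$ through $2k$-fold integrals of singular kernels.
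2. These integrals are estimated by telescoping, contour deformation and a case analysis.
3. Equivalence of moments on a Wiener chaos gives $L^p$ bounds.
4. An extension of the Garsia–Rodemich–Rumsey lemma to non-additive increments on a half-disc gives Hölder bounds.

Later work uses the same tools. A condensed version of steps 3 and 4 appears in [U3, §1]. In [U2], Wick's formula and contour deformation yield variance bounds with factorial decay, while the convergence theorem is quoted from [TU]. I know of no simpler proof in the literature.

The constructions in [LV, U3, NT] produce rough paths above general Hölder paths or real fractional Brownian motion, but they do not give convergence of the unmodified iterated integrals. Indeed, real fractional Brownian motion with $d\ge2$ and index at most $1/4$ has no local square-integrable lift [CF].

### What is new

We deform the contour for each sample path and bound the total variation along it, before taking any expectation. One random constant then controls all levels, all endpoints and all $\varepsilon$. Regularization only moves the endpoints, so convergence follows from Chen's relation. This removes all four steps above, and no Kolmogorov-type criterion takes their place.

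The ingredients are classical, and we prove them in the form needed. Path independence and the algebra of iterated integrals are standard [C]. The three-segment contour is the one applied to covariance kernels in [U1, TU]. Its pathwise use comes from the proof of the Hardy–Littlewood theorem on Hölder holomorphic functions [D, Theorem 5.1]. Lemma 2 is the usual pointwise estimate in a weighted Bergman space, followed by Tonelli's theorem.

## 2. Proof of the theorem

### Iterated integrals in the open half-plane

Let $f:H\to\mathbb C^d$ be holomorphic. For $s,t\in H$ define
$$
S^0_{ts}=1,\qquad S^k_{ts}=\int_s^t f(u)\otimes S^{k-1}_{us}\,du .
$$
By induction on $k$, the integrand is holomorphic in $u$. By Cauchy's theorem, the integral is then independent of the path in $H$ and holomorphic in $t$. Hence, for *any* piecewise $C^1$ path $\sigma:[0,1]\to H$ from $s$ to $t$,
$$
S^k_{ts}=\int_{1>r_1>\dots>r_k>0}g(r_1)\otimes\cdots\otimes g(r_k)\,dr_1\cdots dr_k,
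\qquad g=(f\circ\sigma)\,\sigma'.\tag{3}
$$

The relations (2) for $S$ follow in the usual way. For Chen's relation, take $\sigma$ through $u$ and split the simplex according to how many $r_j$ exceed the time of passage. For the shuffle relation, split a product of two simplices according to the order of all its coordinates.

Since $\prod_j|g(r_j)|$ is symmetric in the $r_j$, formula (3) also gives
$$
|S^k_{ts}|\le\frac1{k!}\Big(\int_\sigma|f(z)|\,|dz|\Big)^k.\tag{4}
$$

### The deterministic lemma

**Lemma 1.** *Let $0<\beta<1$. Suppose that $|f(z)|\le M(\operatorname{Im}z)^{\beta-1}$ on $D_{3R}$, and put $K=3M/\beta$. Then each $S^k$, $k\ge1$, extends continuously to $\bar D_R\times\bar D_R$. For $s,t\in\bar D_R$ and $h=|t-s|$,*
$$
|S^k_{ts}|\le\frac{K^k}{k!}\,h^{k\beta}.\tag{5}
$$
*If $\varepsilon>0$ and also $s+i\varepsilon,\,t+i\varepsilon\in\bar D_R$, then*
$$
|S^k_{t+i\varepsilon,s+i\varepsilon}-S^k_{ts}|\le\frac{(3K)^k}{k!}\,h^{(k-1)\beta}\min(\varepsilon,h)^\beta.\tag{6}
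$$

*Proof.* First let $s,t\in D_R$. Let $\sigma_{st}$ be the polygonal path
$$
s\ \to\ s+ih\ \to\ t+ih\ \to\ t .
$$
It stays in $D_{3R}$. Its middle segment has length $h$ and lies at height at least $h$. Therefore
$$
\int_{\sigma_{st}}|f|\,|dz|\le 2M\int_0^h y^{\beta-1}\,dy+Mh^{\beta-1}\cdot h\le Kh^\beta.\tag{7}
$$
Together with (4), this gives (5).

Next let $s',t'\in D_R$ satisfy $|s'-s|\le\varepsilon$ and $|t'-t|\le\varepsilon$. Applying Chen's relation twice,
$$
S^k_{t's'}=\sum_{a+b+c=k}S^a_{t't}\otimes S^b_{ts}\otimes S^c_{ss'}.
$$
The term with $b=k$ is $S^k_{ts}$. Every other term has $a+c\ge1$, so by (5) its norm is at most
$$
\frac{K^k}{a!\,b!\,c!}\,\varepsilon^\beta\max(\varepsilon,h)^{(k-1)\beta}.
$$
Since $\sum_{a+b+c=k}1/(a!\,b!\,c!)=3^k/k!$, we obtain
$$
|S^k_{t's'}-S^k_{ts}|\le\frac{(3K)^k}{k!}\,\varepsilon^\beta\max(\varepsilon,h)^{(k-1)\beta}.\tag{8}
$$

Thus $S^k$ is uniformly continuous on $D_R\times D_R$. It extends to the closure, where (5) and (8) still hold. For $\varepsilon\le h$, inequality (6) is a case of (8). For $\varepsilon>h$, it follows by applying (5) to each of the two terms. $\square$

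### The probabilistic lemma

**Lemma 2.** *Let $f$ be a random holomorphic map satisfying (1), and let $0<\beta<\alpha<1$. For every $R>0$, the random variable*
$$
M_R=\sup_{z\in D_R}(\operatorname{Im}z)^{1-\beta}|f(z)|
$$
*has finite moments of all orders.*

*Proof.* It suffices to treat $p\ge2/(\alpha-\beta)$. Put $q=p(1-\beta)-2\ge0$.

Let $z\in D_R$ and $y=\operatorname{Im}z$, and let $B$ be the disc with centre $z$ and radius $y/2$. Then $B\subset D_{2R}$, and $y\le2\operatorname{Im}w$ for $w\in B$. The value $f(z)$ is the average of $f$ over $B$ with respect to area measure $d^2w$. So Jensen's inequality gives
$$
y^{p(1-\beta)}|f(z)|^p\le\frac4\pi\,y^q\int_B|f(w)|^p\,d^2w\le\frac4\pi\int_{D_{2R}}(2\operatorname{Im}w)^q\,|f(w)|^p\,d^2w .
$$
The right side does not depend on $z$, so it bounds $M_R^p$. By Tonelli's theorem and (1),
$$
\mathbf E\,M_R^p\le\frac{2^{q+2}A_p^p}{\pi}\int_{D_{2R}}(\operatorname{Im}w)^{p(\alpha-\beta)-2}\,d^2w .
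$$
The exponent is nonnegative, so the integral is finite. $\square$

### Conclusion

By Lemma 2, almost surely $M_R<\infty$ for all integers $R$. By Lemma 1, every $S^k$ then extends continuously to $\bar H^2$, and the relations (2) persist by continuity. The extension is unique, so it does not depend on $\beta$.

Define $\mathbf\Gamma^k=S^k$ and $\Gamma_t=S^1_{t0}$. Chen's relation gives $\Gamma_t-\Gamma_s=S^1_{ts}$, so $\Gamma$ is the continuous primitive of $f$ vanishing at $0$. Formula (3) along the segment $[s+i\varepsilon,t+i\varepsilon]$ shows that
$$
\mathbf\Gamma^{k,\varepsilon}_{ts}=S^k_{t+i\varepsilon,s+i\varepsilon}.
$$
This proves (iii).

Choose $R\ge1$ with $\Omega+i[0,1]\subset\bar D_R$. Put $K=3M_{3R}/\beta$ and $L=6RK$. By Lemma 2, $L$ has finite moments of all orders. For $s,t\in\Omega$ we have $h=|t-s|\le2R$.

- Insert $h^\beta\le2Rh^\gamma$ and $\min(\varepsilon,h)^\beta\le\varepsilon^{\beta-\gamma}h^\gamma$ into (6). This gives the first bound in (i).
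- By (5), $|\Gamma^\varepsilon_t-\Gamma_t|=|S^1_{t+i\varepsilon,t}|\le K\varepsilon^\beta$. This gives the second bound in (i).
- Insert $h^\beta\le2Rh^\gamma$ into (5). This gives the first bound in (ii).
- Insert $h^\beta\le2R$ and $\min(\varepsilon,h)^\beta\le\varepsilon^\gamma$ into (6). This gives the second bound in (ii).

Almost sure and $L^p$ convergence follow from (i). As for measurability, (3) shows that $\mathbf\Gamma^{k,\varepsilon}\in\mathcal C_2^{k\gamma}(\Omega)$ depends continuously on $f$ in the separable topology of locally uniform convergence. So it is strongly measurable, and so is its almost sure limit. $\blacksquare$

## 3. Two complements

The proof of the theorem is complete. This section shows that the same estimate also yields the moment bounds of [TU, U2] and the application to differential equations in [TU].

### 3.1. Moments at the exact exponent

For $s,t\in H$ let $\ell_{st}=\int_{\sigma_{st}}|f|\,|dz|$. Minkowski's inequality, (1) and the computation (7) give
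$$
\|\ell_{st}\|_{L^{kp}}\le K_{kp}\,|t-s|^\alpha,\qquad K_{kp}=3A_{kp}/\alpha .
$$
By (4), each term estimated in Lemma 1 is bounded by a product of $k$ such lengths, divided by the same factorials as before. Apply Hölder's inequality to these products, and use Fatou's lemma to reach the boundary. For all $s,t\in\bar H$ and $h=|t-s|$, this gives
$$
\|\mathbf\Gamma^k_{ts}\|_{L^p}\le\frac{K_{kp}^k}{k!}\,h^{k\alpha},
\qquad
\|\mathbf\Gamma^{k,\varepsilon}_{ts}-\mathbf\Gamma^k_{ts}\|_{L^p}\le\frac{(3K_{kp})^k}{k!}\,h^{(k-1)\alpha}\min(\varepsilon,h)^\alpha .
$$

The second bound, applied at $s+i\eta$ and $t+i\eta$ with shift $\varepsilon-\eta>0$, implies the main technical lemma of [TU, §6.3].

For afBm we may take $A_p=C\sqrt p$. Since $k^k\le e^kk!$, the first bound becomes
$$
\|\mathbf\Gamma^k_{ts}\|_{L^p}\le\frac{\big(C'\sqrt p\,|t-s|^\alpha\big)^k}{\sqrt{k!}},
$$
with $C'$ depending only on $\alpha$ and $d$. The case $p=2$ is the key estimate of [U2].

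### 3.2. Differential equations

Tindel and Unterberger use their theorem to solve $dY=b(Y)\,dt+V(Y)\,d\Gamma$ near $0$, for holomorphic coefficients. I include a direct proof for completeness and claim no novelty for it. As I recall, the journal version of [TU] also treats this step by elementary means.

The drift is absorbed by adjoining the constant coordinate $1$ to $f$. By Lemma 2, the hypothesis below then holds almost surely for each $\beta<\alpha$.

**Proposition.** *Let $0<\beta<1$, and let $f$ be holomorphic on $H$ with $|f(z)|\le M(\operatorname{Im}z)^{\beta-1}$ on $D_1$. Let $V=(V_1,\dots,V_d)$ be holomorphic vector fields on an open set $U\subset\mathbb C^m$, and let $x\in U$. For some $r>0$ there is a unique continuous map $Y:\bar D_r\to U$, holomorphic in $D_r$, such that $Y_0=x$ and $Y'=V(Y)f$.*

*Moreover, for every holomorphic $\varphi$ on $U$ and every $N\ge1$, uniformly in $s,t\in\bar D_r$,*
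$$
\varphi(Y_t)=\sum_{k=0}^{N-1}\ \sum_{j_1,\dots,j_k}(V_{j_k}\cdots V_{j_1}\varphi)(Y_s)\,S^k_{ts}(j_1,\dots,j_k)+O(|t-s|^{N\beta}).\tag{9}
$$

*Proof.* Put $K=3M/\beta$. Join $0$ to $z\in D_1$ by the segment $[0,i|z|]$ followed by the circular arc in $H$ from $i|z|$ to $z$. Since $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, along this path
$$
\int|f|\,|du|\le\frac M\beta\Big(1+\frac\pi2\Big)|z|^\beta\le K|z|^\beta .
$$

Choose a closed ball $B\subset U$ with centre $x$ and radius $\rho>0$. Let $\Lambda$ bound the operator norm of $V$ and its Lipschitz constant on $B$. Choose $0<r\le1/3$ with $\Lambda K(3r)^\beta\le\min(\rho,1/2)$. For a holomorphic map $Y:D_{3r}\to B$ set
$$
(\Phi Y)_z=x+\int_0^zV(Y_u)f(u)\,du,
$$
integrating along the path just described. By Cauchy's theorem, $\Phi Y$ is a primitive of $V(Y)f$. By the choice of $r$, the map $\Phi$ sends the complete space of holomorphic maps $D_{3r}\to B$ into itself and is a $\frac12$-contraction in the supremum norm.

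Let $Y$ be its fixed point. By (7), $|Y_t-Y_s|\le\Lambda K|t-s|^\beta$ on $D_r$. So $Y$ extends continuously to $\bar D_r$, and $Y_0=x$. Any other solution maps some smaller half-disc into $B$ and is a fixed point of the same contraction there. By the identity theorem it equals $Y$.

For $s,t\in D_r$, iterate the identity
$$
\varphi(Y_t)=\varphi(Y_s)+\sum_j\int_s^t(V_j\varphi)(Y_u)f_j(u)\,du
$$
$N$ times along $\sigma_{st}$. The functions $V_{j_N}\cdots V_{j_1}\varphi$ are bounded on $B$. Hence the remainder is at most a constant times $\big(\int_{\sigma_{st}}|f|\,|dz|\big)^N$. Now (7) gives (9), which extends to $\bar D_r$ by continuity. $\square$

Applied to the functions $V_{j_k}\cdots V_{j_1}\mathrm{id}$, expansion (9) says that $Y$ is a controlled path in Gubinelli's sense, as used in [TU]. Take $\varphi=\mathrm{id}$ and $N\beta>1$, and sum (9) over partitions of $[s,t]$. This identifies $Y_t-Y_s$ with the limit of compensated Riemann sums that defines the rough integral $\int_s^tV(Y)\,d\mathbf\Gamma$.

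Conversely, a rough solution that is holomorphic in $D_r$ satisfies $Y'=V(Y)f$ there, because $S^k_{ts}=O(|t-s|^k)$ near interior points. So $Y$ is the unique solution among analytic controlled paths.

## Appendix. The defining series

In [U1, TU], each coordinate of $f$ is an independent copy of a constant multiple of
$$
\Big(\frac{z+i}{2i}\Big)^{2\alpha-2}\sum_{n\ge0}\sqrt{b_n}\,\xi_n\,w^n,
\qquad w=\frac{z-i}{z+i}.
$$
Here the $\xi_n$ are independent standard complex Gaussian variables, and $\sum_n b_nx^n=(1-x)^{2\alpha-2}$. The two facts we used can be read off directly.

Since $0\le b_n\le n+1$, we have $\mathbf E\sum_n\sqrt{b_n}\,|\xi_n|\,r^n<\infty$ for every $r<1$. So the series is almost surely holomorphic on $H$.

Since $1-|w|^2=4\operatorname{Im}z/|z+i|^2$, its value at $z$ is a centred Gaussian variable with variance
$$
\Big|\frac{z+i}{2}\Big|^{4\alpha-4}(1-|w|^2)^{2\alpha-2}=(\operatorname{Im}z)^{2\alpha-2}.
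$$
This gives (1) with $A_p=C\sqrt p$.
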